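# Sluggish random walks with resetting: optimal protocols for known and hidden targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimise the mean first-passage time (MFPT) of a one-dimensional sluggish random walk, with diffusivity $|x|^{-\alpha}$, over all resetting protocols, including those that use the whole past trajectory. For a target at a known position, a randomly drawn threshold matches or improves any protocol in both time and resetting cost. This yields the exact time–cost trade-off. Our main result concerns a target whose side and distance are unknown. We determine the smallest factor by which the MFPT to a distant target must exceed that of an informed searcher. It is the critical parameter of an explicit first-order differential equation, and it is attained by a threshold that trails the running maximum of the walker. The factor lies between $1.9$ and $2.55$ for every $\alpha\ge0$. For ordinary diffusion, the optimal MFPT to distance $a$ lies between $0.95\,a^2/D$ and $0.964\,a^2/D$, compared with $1.97\,a^2/D$ for scale-free resetting. For resetting to the origin and every $\alpha$, the new protocol is faster than Poissonian resetting even when the rate is tuned to the true distance. We also solve the joint optimisation of time and power-law cost for distant hidden targets.

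## 1 Introduction

A recurrent random walk on the line finds any target, but its mean search time is infinite because of long excursions in the wrong direction. Such excursions last even longer for sluggish random walks [1], whose diffusivity $D(x)=|x|^{-\alpha}$ decreases away from the origin. Stochastic resetting interrupts them and can make the mean first-passage time (MFPT) finite [2,3].

Resetting has been combined with heterogeneous diffusion in several settings [4,5]. The work closest to ours is that of Frimpong, Bresque and Roldán [6]. They solved the sluggish walk under Poissonian and threshold resetting, found the best Poissonian rate, and identified a critical exponent $\alpha+2$ for power-law resetting costs. Each of their protocols has one adjustable parameter, and they left the joint optimal control of time and cost open.

Position feedback has been studied for ordinary diffusion through first-passage and threshold resetting [7,8], smart resetting [9] and dynamic programming [10]. Reference [10] names the extension to first-passage objectives as a further problem.

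A rate or a threshold can only be tuned if the distance to the target is roughly known. Two approaches avoid this requirement for Brownian searchers. Pinsky [11] studied rates of order $1/x^2$ and found an MFPT that is either infinite or grows with the distance $a$ faster than $a^2$. Kuśmierz and Toyoizumi [12] obtained quadratic growth, $1.97\,a^2/D$, from a rate proportional to $1/t$, without any feedback. We know of no smaller constant for a protocol that ignores the distance, and of no determination of the best possible one, even at $\alpha=0$. The analogous question for a searcher moving at constant speed is the classical linear search problem [13,14].

Here we optimise over all protocols, for every $\alpha\geq0$. Section 2 defines the dynamics and the class of protocols. Section 3 derives two general identities and introduces trailing-threshold resetting. Section 4 treats a known target, which includes the geometry of Ref. [6]. Section 5 contains the main result, Eq. (11), for a hidden target. Section 6 adds resetting costs, and Section 7 concludes.

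## 2 Preliminaries: sluggish random walks, and resetting protocols

### 2.1 Sluggish random walks

In the dimensionless units of Ref. [6], the free walk obeys the Itô equation

$$dX_t=\sqrt{2D(X_t)}\,dB_t,\qquad D(x)=|x|^{-\alpha},\quad \alpha\ge0, \tag{1}$$

and spends zero time at the origin. It is a Brownian motion run with a position-dependent clock. It is therefore a recurrent continuous local martingale, and the order in which it visits points has the Brownian law.

Write $p=\alpha+2$, and let $x_0$ be the starting and resetting point. Define

$$\Phi(x)=\int_{x_0}^x(x-y)\,|y|^\alpha\,dy. \tag{2}$$

This function is convex and nonnegative, with $\Phi(x_0)=\Phi'(x_0)=0$. Since $D\Phi''=1$, the process $\Phi(X_t)-t$ is a local martingale. At large $|x|$ we have $\Phi(x)\sim|x|^p/[p(p-1)]$, and this expression is exact when $x_0=0$. We use standard martingale calculus as in Ref. [15].

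### 2.2 Resetting protocols

A *protocol* is a sequence of stopping times $0=\tau_0<\tau_1<\tau_2<\cdots$, possibly terminating, with no finite accumulation point. The decision to reset may use the entire past and auxiliary randomness. During the $k$-th *cycle* $(\tau_{k-1},\tau_k]$, the walker follows Eq. (1) from $x_0$. We take paths to be left-continuous, so $X_{\tau_k}$ is the position from which the $k$-th reset occurs.

Let $T_a$ be the first time at which $X_t=a$. Let $\nu_a(A)$ be the mean number of resets made from the set $A$ strictly before $T_a$. If a reset from $x$ costs $c(x)\ge0$, the mean total cost of the search [16] is

$$\langle\mathcal C_a\rangle=\int c\,d\nu_a .$$

The target is *known* if the protocol may depend on $a$. It is *hidden* if one protocol must serve for all $a$.

## 3 Sluggish random walk with feedback resetting

### 3.1 Two identities valid for every protocol

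Call a protocol *regular* for $a$ if $T_a<\infty$ almost surely and, in each cycle, the largest displacement before $T_a$ has finite mean.

Cut the $k$-th cycle at $T_a$, and let $\Delta_k$ be its duration and $z_k$ its final position. If it does not begin before $T_a$, set $\Delta_k=0$ and $z_k=x_0$. Stopping it also at distance $n$ from $x_0$ gives quantities $\Delta_k^{(n)}$ and $z_k^{(n)}$. By optional stopping,

$$\langle\Phi(z_k^{(n)})\rangle=\langle\Delta_k^{(n)}\rangle .$$

If $\langle T_a\rangle<\infty$, the $p$-th moments of $z_k^{(n)}$ are thus bounded in $n$. Doob's inequality then shows that **every protocol with finite MFPT is regular**.

For a regular protocol, each cut cycle is a uniformly integrable martingale. Hence $\langle z_k\rangle=x_0$, and $z_k^{(n)}$ is a conditional expectation of $z_k$. Jensen's inequality and Fatou's lemma give $\langle\Phi(z_k^{(n)})\rangle\to\langle\Phi(z_k)\rangle$, so that $\langle\Delta_k\rangle=\langle\Phi(z_k)\rangle$.

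Exactly one cycle ends at $a$, and all earlier ones end in resets. Summing over $k$ gives

$$\langle T_a\rangle=\Phi(a)+\int\Phi\,d\nu_a . \tag{3}$$

For $a<x_0$, summing the equalities $\langle(z_k-x_0)_+\rangle=\langle(x_0-z_k)_+\rangle$ gives

$$\int(x-x_0)_+\,d\nu_a=(x_0-a)+\int(x_0-x)_+\,d\nu_a . \tag{4}$$

A sum rule of the type (4) was found for smart resetting in Ref. [9], where it was conjectured to hold more widely.

Equation (3) expresses the MFPT as $\Phi(a)$ plus a resetting cost. For $x_0=0$, this is the power-law cost whose exponent is the critical value $\alpha+2$ of Ref. [6].

### 3.2 Trailing-threshold resetting

Fix a small length $\varepsilon>0$ and a continuous *profile* $g$ on $[1,\infty)$ with $0\le g(s)<s$. The search proceeds in rounds, which explore the two sides of $x_0$ alternately. A fair coin selects the first side.

Set $\rho_0=\varepsilon$. In round $n$, let $y$ be the displacement towards the side being explored, and let $\bar y$ be its running maximum in that round. The round has two stages.

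1. While $\bar y<\rho_{n-1}$, reset whenever $y=-\varepsilon$.
2. Once $\bar y\ge\rho_{n-1}$, reset when $y$ falls to $\rho_{n-1}\,g(\bar y/\rho_{n-1})$. This *closing reset* ends the round, and we set $\rho_n=\bar y$.

The second rule is a stopping time of the kind studied by Lehoczky [17] and by Azéma and Yor [18]. By Brownian scaling and the strong Markov property, the ratios $Y_n=\rho_n/\rho_{n-1}$ are independent and identically distributed. They are also independent of the coin. Their law is

$$F(s)\equiv\Pr(Y\ge s)=\exp\left(-\int_1^s\frac{dz}{z-g(z)}\right). \tag{5}$$

To see this, take $\rho_{n-1}=1$ and put $\varphi=1/F$, with $F$ given by the right-hand side. The process $\varphi(\bar y)-\varphi'(\bar y)(\bar y-y)$ is a local martingale [18]. It equals $1$ at the start of stage 2, vanishes at the closing reset, and equals $\varphi(s)$ if $\bar y$ reaches $s$ first. It is bounded until one of these two events occurs, so optional stopping proves Eq. (5).

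The $k$-th cycle stays within distance $\rho_k$ of $x_0$, and $\rho_n\to\infty$. The protocol is therefore regular for every target whenever $\langle Y\rangle<\infty$.

## 4 First passage to a known target

Take $a<x_0$ and write $d=x_0-a$. With a threshold at $x_{\rm th}>x_0$, the gambler's-ruin probabilities give a mean number of resets $d/(x_{\rm th}-x_0)$. By Eq. (3), its MFPT and cost are

$$T_{\rm th}=\Phi(a)+\frac{d\,\Phi(x_{\rm th})}{x_{\rm th}-x_0},\qquad \mathcal C_{\rm th}=\frac{d\,c(x_{\rm th})}{x_{\rm th}-x_0}. \tag{6}$$

At $a=0$, the first expression is the threshold MFPT of Ref. [6].

Now take any protocol with finite MFPT. By Eq. (4), the measure $(x-x_0)_+\nu_a(dx)/d$ has mass at least one. By Eq. (3), it is finite outside every neighbourhood of $x_0$. It therefore dominates some probability measure $\pi$ on $(x_0,\infty)$.

Draw a threshold from $\pi$ once, at the start of the search. The resulting reset measure is $[d/(x-x_0)]\,\pi(dx)$, which is at most $\nu_a(dx)$. **This random threshold has no larger MFPT than the original protocol, and no larger cost for any $c\ge0$.** Its MFPT is strictly smaller if the original protocol resets from $x<x_0$ with positive probability, as Poissonian resetting does.

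An average over thresholds cannot be smaller than the infimum over thresholds. For every weight $\eta\ge0$, we obtain

$$\inf_{\rm protocols}\big[\langle T_a\rangle+\eta\langle\mathcal C_a\rangle\big]=\Phi(a)+d\inf_{x>x_0}\frac{\Phi(x)+\eta\,c(x)}{x-x_0}. \tag{7}$$

This solves the joint control problem for an arbitrary cost function. Setting $\eta=0$ shows that $\Phi(a)$ is the infimum of the MFPT for a searcher who knows the target.

We can also fix the mean number of resets $N$. The random threshold uses $N'\le N$ resets on average, at mean displacement $d/N'$. Jensen's inequality and the monotonicity of $\Phi(x_0+z)/z$ give

$$\int\Phi\,d\nu_a\ge N'\Phi(x_0+d/N')\ge N\Phi(x_0+d/N).$$

For a target at the origin, the exact trade-off is therefore

$$\langle T_0\rangle\ge\frac{x_0^{\alpha+2}\,(N+1)}{(\alpha+1)(\alpha+2)}\left[\left(1+\frac1N\right)^{\alpha+1}-1\right], \tag{8}$$

with equality at $x_{\rm th}=x_0(1+1/N)$. For example, at $\alpha=0$ optimal Poissonian resetting uses $3.92$ resets and a time $1.54\,x_0^2$. The same number of resets suffices for a time $0.63\,x_0^2$.

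## 5 First passage to a hidden target

For a hidden target, we measure performance by the ratio $\langle T_a\rangle/\Phi(a)$ to the informed optimum. To describe its best value, take $\beta>1$ and define

$$b_\beta(q)=1-\beta q+(\beta-1)q^{\beta/(\beta-1)},\qquad \Psi_\beta\big(b_\beta(q)\big)=1-q,\qquad 0\le q\le1 . \tag{9}$$

The function $b_\beta$ decreases strictly from $1$ to $0$, so $\Psi_\beta$ is well defined. For example, $\Psi_2(\theta)=\sqrt\theta$. Consider the initial value problem

$$u\,W'(u)=(1+u)\,\Psi_\beta\!\left(\frac{W(u)}{1+u}\right)-K,\qquad W(1)=2 . \tag{10}$$

Let $K_\beta$ be the largest $K$ for which $W$ stays positive on $[1,\infty)$, and set $R_\beta=(K_\beta+1)/2$.

**Our main result is that, for every $\alpha\ge0$ and every $x_0$,**

$$\boxed{\ \min_{\rm protocols}\ \limsup_{|a|\to\infty}\ \frac{\langle T_a\rangle}{\Phi(a)}=R_{\alpha+2}.\ } \tag{11}$$

The minimum is attained, with a true limit, by trailing-threshold resetting with the profile (12) below and any $\varepsilon>0$.

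Section 5.1 constructs this profile. Sections 5.2 and 5.3 prove the lower and upper bounds, and Section 5.4 estimates the constant. We keep $\beta$ general for use in Section 6.

### 5.1 The critical solution

The function $\Psi=\Psi_\beta$ is continuous and increasing, with $\Psi(0)=0$. Since $b_\beta(q)<1-q$ on $(0,1)$, we have $\Psi(\theta)>\theta$ there. Since $b_\beta'(q)=-\beta(1-q^{1/(\beta-1)})$, it is continuously differentiable on $(0,1]$. Extend it by $\Psi=1$ for $\theta>1$.

While $W>0$, solutions of Eq. (10) are then unique, depend continuously on $K$, and obey the comparison principle. In particular, $W$ stays above any positive *subsolution* that starts below it. By a subsolution we mean a function satisfying the differential equation with $\le$ in place of $=$.

For $K\ge2$ we have $W'\le1-(K-1)/u$, so $W<1+u$ for $u>1$. Call $K\ge2$ *admissible* if $W$ never vanishes. Three facts show that there is a largest admissible value.

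- The value $K=2$ is admissible, because the constant $2$ is a subsolution.
- No $K\ge2+e$ is admissible, because the bound on $W'$ would give $W(e)\le2+e-K\le0$.
- The inadmissible values form an open set. If $W$ first vanishes at $u_1$, then the right-hand side of Eq. (10) is below $-1$ near $(u_1,0)$, for all $K\ge2$. Solutions with nearby $K$ pass arbitrarily close to that point and vanish as well.

From now on, $W$ denotes the solution with $K=K_\beta$. Selecting the extreme solution that survives is analogous to Peskir's maximality principle in optimal stopping [19].

We claim that $W(u)/(1+u)\to0$. Fix $\theta\in(0,1)$. Because $\Psi(\theta)>\theta$, the function $\theta(1+u)$ is a subsolution beyond some $u_\theta$, for all $K\le K_\beta+1$. Suppose that $W$ exceeded it at a point beyond $u_\theta$. The same would hold for a slightly larger $K$, which would then be admissible. This contradiction proves the claim.

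Define the profile $g=g_\beta$ by

$$b_\beta\Big(\big[g(s)/s\big]^{\beta-1}\Big)=\frac{W(s^\beta)}{1+s^\beta}. \tag{12}$$

Then $g(1)=0$ and $0\le g(s)<s$, and $g^{\beta-1}$ is continuously differentiable. The claim gives $g(s)/s\to1$. By Eq. (5), all moments of $Y$ are finite for this profile.

Both bounds use the function

$$H(x,s)=\beta\,(1+s^{-\beta})\int_0^x\min\{z,g(s)\}^{\beta-1}dz,\qquad x\ge0,\ s\ge1 . \tag{13}$$

It is continuously differentiable, and it is convex and nondecreasing in $x$. It also satisfies

$$H(0,s)=H(x,1)=0,\qquad 0\le H(x,s)\le(1+s^{-\beta})\,x^\beta . \tag{14}$$

On the diagonal, Eqs. (9) and (12) give

$$\mathcal N(s)\equiv H(s,s)=(1+s^{-\beta})\big[g^\beta+\beta g^{\beta-1}(s-g)\big]=1+s^\beta-W(s^\beta). \tag{15}$$

Differentiating the last expression with Eq. (10) yields

$$\mathcal N'(s)=\beta(1+s^{-\beta})\,g^{\beta-1}+\frac{\lambda\beta}{s},\qquad \lambda\equiv K_\beta-1=2(R_\beta-1). \tag{16}$$

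The first term is $(\partial_xH)(s,s)$. Hence

$$(\partial_sH)(s,s)=\lambda\beta/s . \tag{17}$$

### 5.2 Lower bound for every protocol

We first bound a resetting cost and then apply Eq. (3). To cover $x_0\neq0$, fix $h\ge0$ and use the coordinate

$$\xi(x)=\operatorname{sgn}(x-x_0)\,\big(|x-x_0|-h\big)_+ .$$

Write $\xi_t=\xi(X_t)$. Its positive and negative parts $\xi_t^\pm$ are convex functions of $X_t$, so they are local submartingales within each cycle. Label a target by $v=\xi(a)\ne0$, and define

$$J(v)=\int|\xi|^\beta\,d\nu_a .$$

Fix $0<\ell<L$, and take any protocol that is regular for all targets with $\ell\le|v|\le L$. Let $\sigma$ be the first time at which $|\xi_t|=L$. Introduce the records and weight

$$S_\pm(t)=\max\Big\{\ell,\ \sup_{t'\le t}\xi^\pm_{t'}\Big\},\qquad M=\max\{S_+,S_-\},\qquad Q=S_+^{-\beta}+S_-^{-\beta}.$$

These processes are continuous. Let $m=\min\{S_+(\sigma),S_-(\sigma)\}$.

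**Averaging over targets.** As in linear search [13,14], we use a power-law weight. Let $\omega$ have density $\beta|v|^{-\beta-1}$ on $\ell<|v|<L$, together with atoms of mass $L^{-\beta}$ at $\pm L$. Before $\sigma$, the targets not yet visited have total weight $Q$.

At time $\sigma$, the unvisited targets have weight $m^{-\beta}$ and lie on the side opposite to the walker. Suppose, for definiteness, that $\xi_\sigma=L$, and consider an unvisited target $v<0$. The current cycle, cut at that target, is a uniformly integrable martingale. By Jensen's inequality, the value of $(\xi^+)^\beta$ at its end has conditional mean at least $L^\beta$. This value is zero if the cycle ends at the target, so the whole amount is paid through a reset at or after $\sigma$. Therefore

$$\int J\,d\omega\ \ge\ \Big\langle\sum_{\tau_k<\sigma}Q_{\tau_k}|\xi_{\tau_k}|^\beta\Big\rangle+\big\langle(L/m)^\beta\big\rangle . \tag{18}$$

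**A submartingale.** Define

$$Z_t=\sum_{\tau_k<t}Q_{\tau_k}|\xi_{\tau_k}|^\beta+H\!\left(\frac{\xi_t^+}{S_-},\frac{M}{S_-}\right)+H\!\left(\frac{\xi_t^-}{S_+},\frac{M}{S_+}\right)-\lambda\beta\ln\frac M\ell , \tag{19}$$

so that $Z_0=0$.

A reset cannot decrease $Z$. Consider a reset from $\xi>0$, which sends the first $H$-term to zero. By Eq. (14), that term was already zero if $M=S_-$. If $M=S_+$, it was at most $Q\,\xi^\beta$, which is the amount gained by the sum. The case $\xi<0$ is symmetric.

Between resets we use the inequality

$$dH(x_t,s_t)\ge\partial_xH\,dx_t+\partial_sH\,ds_t .$$

It holds for a continuous semimartingale $x_t$ and a continuous process $s_t$ of finite variation. To prove it, extend $H$ by zero to $x<0$, smooth it in $x$, and apply Itô's formula. The second-order term is nonnegative by convexity, and the first derivatives converge locally uniformly as the smoothing is removed.

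Apply this inequality to the first $H$-term. Whenever $\xi^+=0$, we have $\partial_sH=0$. Increments of $S_-$, and increments of $M$ made on the negative side, therefore contribute nothing. When $M$ increases on the positive side, the two arguments of $H$ coincide, and Eq. (17) gives the contribution $\lambda\beta\,dM/M$.

The second $H$-term gives the same contribution on the negative side. Together they cancel the logarithm in Eq. (19), leaving

$$dZ\ge\gamma_+\,d\xi^++\gamma_-\,d\xi^-,\qquad \gamma_\pm=\frac{1}{S_\mp}\,\partial_xH\!\left(\frac{\xi^\pm}{S_\mp},\frac M{S_\mp}\right)\ge0 .$$

It follows that $Z$ is bounded below by a continuous local martingale started at zero. Up to time $\sigma$, the sum in Eq. (19) is nondecreasing and the other terms are bounded. Localisation, followed by monotone and bounded convergence, gives $\langle Z_\sigma\rangle\ge0$.

**The bound.** At time $\sigma$ we have $M=L$. One $H$-term vanishes, and the other is at most $Q_\sigma L^\beta=1+(L/m)^\beta$. Combining $\langle Z_\sigma\rangle\ge0$ with Eq. (18) gives

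$$\int J\,d\omega\ge\lambda\beta\ln(L/\ell)-1 .$$

On the other hand, $\int|v|^\beta d\omega=2\beta\ln(L/\ell)+2$. Dividing, we find

$$\sup_{\ell\le|v|\le L}\frac{J(v)}{|v|^\beta}\ \ge\ R_\beta-1-\frac{R_\beta-\frac12}{1+\beta\ln(L/\ell)} . \tag{20}$$

Now take $\beta=p$ and $h=|x_0|$. Then $|\xi(x)|\le|x|$, and comparing second derivatives shows that $p(p-1)\Phi\ge|\xi|^p$. Equation (3) gives

$$p(p-1)\langle T_a\rangle\ge|v|^p+J(v),$$

while $p(p-1)\Phi(a)\sim|v|^p$ at large distances. Letting $L\to\infty$ and then $\ell\to\infty$ in Eq. (20) proves the lower bound in Eq. (11) when all MFPTs are finite. If one MFPT is infinite, so are those of all more distant targets on that side, and the bound is trivial.

For $x_0=0$, the same argument gives a bound on every finite range:

$$\sup_{\ell\le|a|\le L}\frac{\langle T_a\rangle}{\Phi(a)}\ \ge\ R_p-\frac{R_p-\frac12}{1+p\ln(L/\ell)} . \tag{21}$$

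### 5.3 First passage with trailing-threshold resetting

Take any profile with $\langle Y^\beta\rangle<\infty$, and a target at distance $A=|a-x_0|>\varepsilon$. For $\gamma>0$, define

$$U_\gamma(A)=\sum_{n\ge0}\big\langle\rho_n^\gamma\,\mathbf 1_{\{\rho_n<A\}}\big\rangle .$$

The sequence $\ln\rho_n$ is a renewal process whose steps have a density and a finite mean. The key renewal theorem [20], applied to $e^{-\gamma t}$, shows that $A^{-\gamma}U_\gamma(A)$ is bounded and that

$$A^{-\gamma}U_\gamma(A)\longrightarrow\frac1{\gamma\langle\ln Y\rangle}\qquad(A/\varepsilon\to\infty). \tag{22}$$

Let $n^*$ be the first $n$ with $\rho_n\ge A$. Given all the $Y_n$, round $n^*$ explores the side of the target with probability $1/2$. In that case the target is found before the round closes. Otherwise it is found during stage 1 of round $n^*+1$.

The closing reset of round $n$ occurs at distance $\rho_{n-1}g(Y_n)$. It precedes $T_a$ with conditional probability $1$ if $n<n^*$, $1/2$ if $n=n^*$, and $0$ if $n>n^*$. For the cost $|x-x_0|^\beta$, the closing resets therefore contribute

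$$\frac12\sum_{n\ge1}\Big\langle\rho_{n-1}^\beta\, g(Y_n)^\beta\big[\mathbf 1_{\{\rho_{n-1}<A\}}+\mathbf 1_{\{\rho_{n}<A\}}\big]\Big\rangle=\frac12\Big\langle g(Y)^\beta\big[U_\beta(A)+U_\beta(A/Y)\big]\Big\rangle .$$

Given the earlier rounds, stage 1 of round $n$ contains on average $\rho_{n-1}/\varepsilon$ resets. A round $n\ge2$ is needed only if $\rho_{n-2}<A$. The mean number of stage-1 resets is thus at most

$$1+\langle Y\rangle\, U_1(A)/\varepsilon=O(A/\varepsilon).$$

Each costs $\varepsilon^\beta$, so their total is $o(A^\beta)$ because $\beta>1$. Equation (22) and dominated convergence now give

$$\lim_{A/\varepsilon\to\infty}\frac1{A^\beta}\int|x-x_0|^\beta d\nu_a=\kappa_\beta[g]\equiv\frac{\big\langle(1+Y^{-\beta})\,g(Y)^\beta\big\rangle}{2\beta\,\langle\ln Y\rangle}. \tag{23}$$

We evaluate this for $g=g_\beta$. Using $F'=-F/(s-g)$ with Eqs. (15) and (16), we obtain

$$(F\mathcal N)'=\frac{\lambda\beta}{s}\,F+(1+s^{-\beta})\,g^\beta F' .$$

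The product $F\mathcal N$ vanishes at $s=1$. It also vanishes at infinity, since $0\le\mathcal N\le1+s^\beta$ and $F$ decays faster than any power. Integration therefore gives $\langle(1+Y^{-\beta})g(Y)^\beta\rangle=\lambda\beta\langle\ln Y\rangle$, so that $\kappa_\beta[g_\beta]=R_\beta-1$.

Equation (20), with $h=0$, applies to every other profile with $\langle Y^\beta\rangle<\infty$. Over these profiles we thus have the variational formula

$$R_\beta=1+\kappa_\beta[g_\beta]=1+\min_g\kappa_\beta[g]. \tag{24}$$

It remains to convert cost into time. For each $\delta>0$ there is a constant $C_\delta$ such that

$$\big|p(p-1)\Phi(x)-|x-x_0|^p\big|\le\delta|x-x_0|^p+C_\delta .$$

There are at most $n^*$ closing resets, and $\langle n^*\rangle=O(\ln A)$ at fixed $\varepsilon$. The mean total number of resets is therefore $O(A)=o(A^p)$. Equations (3) and (23) give

$$\langle T_a\rangle/\Phi(a)\longrightarrow1+\kappa_p[g] \tag{25}$$

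for every profile with $\langle Y^p\rangle<\infty$. Choosing $g=g_p$ completes the proof of Eq. (11).

For $x_0=0$, the ratio in Eq. (25) depends only on $|a|/\varepsilon$. Taking $\varepsilon$ small and using Eq. (21), we obtain the uniform statement

$$\inf_{\rm protocols}\ \sup_{|a|\ge\ell}\frac{\langle T_a\rangle}{\Phi(a)}=R_{\alpha+2}\qquad\text{for every }\ell>0 . \tag{26}$$

### 5.4 Value of the constant and comparison with other protocols

**Dependence on sluggishness.** With $\zeta=1/(\beta-1)$, we can write $b_\beta(q)=1-q+q(q^\zeta-1)/\zeta$. This increases with $\zeta$, so $\Psi_\beta$ increases with $\beta$. By comparison in Eq. (10), $R_\beta$ is nondecreasing in $\beta$.

For the profile $g(s)=[1-2/(3\beta)]\,s$, Eq. (5) gives $F(s)=s^{-3\beta/2}$. Hence $\langle Y^\beta\rangle=3$ and $\langle\ln Y\rangle=2/(3\beta)$, and Eq. (24) yields

$$R_\beta\le1+3\left(1-\frac2{3\beta}\right)^\beta<1+3e^{-2/3}<2.55 . \tag{27}$$

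**Ordinary diffusion.** For $\beta=2$, take $g(s)=s-1$. In stage 2, the walker is then reset when it has retreated from its maximum by the reach of the previous round. The variable $Y-1$ is exponential with unit mean.

Let $G=\int_0^\infty e^{-t}(1+t)^{-1}dt=0.59634\ldots$ be the Euler–Gompertz constant. Then $\langle(Y-1)^2\rangle=2$, $\langle\ln Y\rangle=\langle Y^{-1}\rangle=G$ and $\langle Y^{-2}\rangle=1-G$. Equation (23) gives $\kappa_2[g]=(4-3G)/(4G)$, so $R_2\le1/4+1/G$.

For the lower bound, we exhibit a positive subsolution of Eq. (10) with $K=14/5$. Put $u=s^2$ and

$$\underline W(u)=\frac{f(s)^2}{1+s^2},\qquad f(s)=\max\left\{\frac{s+9}5,\ \frac{20s+139}{80}\right\}.$$

We have $\underline W(1)=2$ and $\underline W\le1+u$. The subsolution inequality is equivalent to

$$P(s)\equiv\left(f-\tfrac{14}5\right)(1+s^2)^2-sff'(1+s^2)+s^2f^2\ge0 .$$

Expanding on the two linear pieces of $f$ gives

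$$25P=(s-1)\big[5s^4-20s^3-s^2+29s+25\big],\qquad 1\le s<\tfrac54,$$

$$6400P=(4s-5)\big[(20s^2-30s-23)^2+15s^2-56s+831\big],\qquad s>\tfrac54 .$$

The first bracket is at least $59-20(5/4)^3-(5/4)^2>0$. The second is positive because $56^2<4\cdot15\cdot831$. Hence $K_2\ge14/5$, and

$$1.9\le R_2\le\frac14+\frac1G<1.927 . \tag{28}$$

The simple profile $g(s)=s-1$ is therefore within $1.5\%$ of the optimum over all protocols. Monotonicity and Eq. (27) give $1.9\le R_{\alpha+2}<2.55$ for all $\alpha\ge0$.

**Poissonian resetting.** Take $x_0=0$ and $\mu=1/p\le1/2$. At rate $r$, the MFPT is $(\psi-1)/r$, where $1/\psi$ is the Laplace transform at $r$ of the free first-passage density [3]. Here $\psi$ is the positive increasing solution of $\psi''=r|x|^\alpha\psi$ with $\psi(0)=1$, evaluated at $|a|$.

Continuing the decaying Bessel solution on $x<0$ through the origin, with continuous slope, gives

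$$\psi=\Gamma(1-\mu)\,w^{\mu/2}\big[I_{-\mu}(2\sqrt w)+I_\mu(2\sqrt w)\big],\qquad w=\mu^2r|a|^p .$$

Both Bessel series have positive terms, and $r\Phi(a)=w/(1-\mu)$. Keeping the first terms yields

$$\frac{\langle T_a\rangle_r}{\Phi(a)}\ge1+\frac w4+\frac{\Gamma(2-\mu)}{\Gamma(1+\mu)}\,w^{\mu-1}\left(1+\frac{2w}3\right).$$

The ratio of Gamma functions is at least one. Indeed, its logarithm vanishes at $\mu=0$ and $\mu=1/2$, and it is concave between them because the trigamma function decreases.

For $w\le1$, the right-hand side is then at least $1+w^{-1/2}+\frac23w^{1/2}\ge\frac83$. For $w\ge1$, it is at least $\frac53+\frac w4+\frac1w\ge\frac83$. Hence

$$\min_r\,\langle T_a\rangle_r\ge\tfrac83\,\Phi(a)>R_{\alpha+2}\,\Phi(a)\qquad\text{for all }\alpha\ge0 . \tag{29}$$

By Eq. (26), for any $\ell>0$ a single trailing-threshold protocol beats Poissonian resetting at every $|a|\ge\ell$. This holds even if the rate is optimised separately for each target. Table 1 collects the values for ordinary diffusion.

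| Protocol | Uses the distance | Uses position feedback | $\langle T_a\rangle\,D/a^2$ |
|---|---|---|---|
| Best Poissonian rate [2,6] | yes | no | $1.54$ |
| Two thresholds at the target distance | yes | yes | $1$ |
| Rate of order $1/x^2$ [11] | no | yes | unbounded |
| Rate proportional to $1/t$ [12] | no | no | $1.97$ |
| Trailing threshold, $g(s)=s-1$ | no | yes | $0.9634\ldots$ |
| Optimum over all protocols | no | yes | between $0.95$ and $0.964$ |

*Table 1. MFPT to a distant target for $\alpha=0$ and $x_0=0$, with the diffusion constant restored. In the second row, each cycle lasts $a^2/(2D)$ on average and succeeds with probability $1/2$.*

## 6 Cost of resetting in the search for a hidden target

Let $c(x)=|x-x_0|^\beta$ with $\beta>1$, and restrict attention to protocols with finite MFPT for every target. Equation (20), with $h=0$, bounds the cost from below, and the profile $g_\beta$ attains this bound. Since all moments of $Y$ are finite for that profile, Eq. (25) shows that its MFPT is $O(|a|^p)$. Therefore

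$$\min_{\rm protocols}\ \limsup_{|a|\to\infty}\frac{\langle\mathcal C_a\rangle}{|a|^\beta}=R_\beta-1 , \tag{30}$$

independently of the sluggishness.

Now consider the joint objective $\langle T_a\rangle+\eta\langle\mathcal C_a\rangle$, with $\eta>0$ and any $\beta\ge0$. Its optimal leading term, in the sense of Eqs. (11) and (30), has three regimes.

1. **For $\beta<\alpha+2$**, it is $R_p|a|^p/[p(p-1)]$, attained by $g_p$. The cost is negligible, because $c\le1+|x-x_0|^{\beta'}$ for any $\beta'$ strictly between $\max\{1,\beta\}$ and $p$.
2. **For $\beta=\alpha+2$**, it is $\{R_p/[p(p-1)]+\eta(R_p-1)\}\,|a|^p$, again attained by $g_p$. The lower bound holds because the same $J(v)$ in Eq. (20) controls both terms.
3. **For $\beta>\alpha+2$**, it is $\eta(R_\beta-1)|a|^\beta$, attained by $g_\beta$. The search time is negligible.

The exponent $\alpha+2$, which governs the stationary cost rate in Ref. [6], thus also marks the point beyond which the cost determines the optimal search protocol.

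## 7 Conclusion

We have optimised the sluggish random walk over all resetting protocols. For a known target, threshold resetting is optimal for every cost function, and Eqs. (7) and (8) give the exact trade-offs. For a hidden target, the unavoidable slowdown at large distances is exactly $R_{\alpha+2}$. It is attained by exploring the two sides alternately, with a threshold that trails the running maximum. For ordinary diffusion, this more than halves the MFPT of scale-free resetting.

The constant $R_\beta$ is specified exactly by Eq. (10) or Eq. (24) and enclosed by Eqs. (27) and (28), but we have not found a closed form for it. Our results concern the continuum model with instantaneous resets and exact knowledge of the walker's position. Noisy or costly measurements are a natural next step. Another is search on more than two rays, where several ratios of records would have to be tracked.
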